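\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PL}{\mathcal{L}_{\alpha,\delta}}
\newcommand{\PS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the Insertion Time Bound for Cuckoo Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In cuckoo hashing every item is stored at one of $k$ locations selected by hash functions, and a
new item can be inserted by a \emph{random walk} of evictions. Fountoulakis, Panagiotou and Steger
showed that for $k\ge3$ and any fixed load below the load threshold, with probability $1-o(1)$ all
insertions take polylogarithmic time. We give a short and elementary proof of their theorem. A
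sprinkling argument replaces their analysis of the core of a random hypergraph, and a single
telescoping sum bounds the probability that the walk finds a free location.
\end{abstract}

\section{Introduction}

Cuckoo hashing is a way of resolving collisions in a hash table so that every lookup takes constant
time. It was introduced by Pagh and Rodler~\cite{PR} and extended to more than two choices by
Fotakis, Pagh, Sanders and Spirakis~\cite{FPSS}. The table has $n$ locations, each with room for one
item, and an item $z$ must be stored at one of the locations $h_1(z),\dots,h_k(z)$. The hash
functions $h_1,\dots,h_k$ are assumed to be independent and uniformly random, so the $k$ locations
of an item need not be distinct. Throughout, $k\ge 3$ is fixed, logarithms are natural unless a base
is shown, and \emph{with high probability} means with probability $1-o(1)$ as $n\to\infty$.

\paragraph{Load Thresholds}
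Call an assignment of items to locations \emph{valid} if every item receives one of its $k$
locations and no location is used twice. The load up to which valid assignments exist was determined
by Fountoulakis and Panagiotou~\cite{FP} and by Frieze and Melsted~\cite{FM}; see also
Dietzfelbinger et al.~\cite{DGMMPR}.

\begin{theorem}[\cite{FP,FM}]\label{thm:threshold}
For $k\ge3$ let $\xi>0$ solve $k=\xi(1-e^{-\xi})/(1-e^{-\xi}-\xi e^{-\xi})$, and put
$c_k^*=\xi/\big(k(1-e^{-\xi})^{k-1}\big)$. For fixed $\rho>0$, the probability that
$\lfloor\rho n\rfloor$ items have a valid assignment tends to $1$ if $\rho<c_k^*$, and to $0$ if
$\rho>c_k^*$.
\end{theorem}

The number $c_k^*\in(0,1]$ is the \emph{load threshold}. We never use the formula for it. We need
only its defining property, that at any smaller load a valid assignment exists with high
probability.

\paragraph{Insertion Time}
The random-walk heuristic of~\cite{FPSS} builds a valid assignment online. A new item is written to
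a random one of its $k$ locations. If this evicts another item, then that item moves to a random one
of its other $k-1$ choices, and so on until a free location is reached. Frieze, Melsted and
Mitzenmacher~\cite{FMM} obtained a polylogarithmic bound on the number of evictions for $k\ge8$ and
loads some distance below the threshold. Fountoulakis, Panagiotou and Steger~\cite{FPS} then covered
all $k\ge3$ and all loads below $c_k^*$. We prove their theorem in the following form.

\begin{theorem}\label{thm:insertion}
Let $k\ge3$ and $0<\eps<1$, and put $c=\frac{k+\log(k-1)}{(k-1)\log(k-1)}$. Suppose that
$m=\lfloor(1-\eps)c_k^*n\rfloor$ items are inserted one after another by the random-walk heuristic
into an empty table with $n$ locations. Then with high probability all $m$ insertions terminate,
each within $O(\log^{2+c}n)$ steps. The implied constant depends only on $k$ and $\eps$.
\end{theorem}

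The bound in~\cite[Theorem~1.2]{FPS} is $O(\log^{2+c+\zeta}n)$ for every $\zeta>0$, so
Theorem~\ref{thm:insertion} contains it.

Later work has concentrated on the \emph{expected} insertion time. Frieze and Johansson~\cite{FJ}
bounded it by a constant, for a variant of the heuristic, when $k$ is large in terms of the load.
Walzer~\cite{W} obtained a constant amortized bound below the peeling threshold, which is smaller
than $c_k^*$. Bell and Frieze~\cite{BF} obtained a constant bound for all $k\ge3$ up to $c_k^*$.
Their proof uses both the structural results and the running time bound of~\cite{FPS} as black
boxes.

\paragraph{Relation to the Original Proof}
We keep the general plan of~\cite{FMM,FPS}: sets of items expand, the walk follows any given
shortest path of length $r$ with probability at least $(k-1)^{-r}$, and an insertion is cut into
phases of logarithmic length. The first moment estimate for small sets
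(Proposition~\ref{prop:small}) also comes from these papers, and we include its proof. The two long
parts of~\cite{FPS} are replaced.

The first of these shows that below the threshold Hall's condition holds with room to spare.
In~\cite{FPS} this is done by strengthening the proof of Theorem~\ref{thm:threshold}, which involves
the core of the hypergraph, the Poisson cloning model, large deviation estimates and numerical case
distinctions. We observe that for large sets it follows from the mere existence of the threshold. If
a large set of items were nearly tight, then a few additional random items would overload it while
the load is still below $c_k^*$. Adding edges in a second round, or \emph{sprinkling}, is a
classical device in random graph theory, see~\cite{JLR}. A related perturbation, in which edges are
deleted, appears in Lelarge's work on orientability thresholds~\cite{L}.

The second part is the analysis of the walk. In~\cite{FPS} the locations are split according to
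their distance from a free location, auxiliary hypertrees are attached to the free locations, and
the growth of neighborhoods is tracked through several ranges of sizes. We instead measure sizes by
a potential function, chosen so that \emph{every} set of items expands by the full factor $k-1$. The
success probability of a phase can then be read off from a telescoping sum.

\paragraph{Outline}
In Section~\ref{sec:analysis} we state two expansion properties and derive
Theorem~\ref{thm:insertion} from them. The property for large sets is proved in
Section~\ref{sec:large} and the one for small sets in Section~\ref{sec:small}. The only result that
we quote is Theorem~\ref{thm:threshold}, which is also taken as known in~\cite{FPS}.

\section{The Random Walk and its Analysis}\label{sec:analysis}

\subsection{The Algorithm \& its Hypergraph}

An insertion consists of \emph{steps}. At the start of a step one item $z$ is waiting for a
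location. In the first step this is the new item.
\begin{enumerate}
\item Choose an index $i$ uniformly at random. In the first step it is chosen from
$\{1,\dots,k\}$. In later steps it is chosen from $\{1,\dots,k\}\setminus\{j\}$, where $j$ is the
index with which $z$ was stored before its eviction. We call $h_i(z)$ the \emph{target} of the step.
\item Store $z$ at the target, with index $i$. If the target was free, the insertion ends. Otherwise
its previous occupant is evicted and becomes the waiting item.
\end{enumerate}

Let $H$ be the hypergraph whose vertices are the $n$ locations and which has one edge
$(h_1(z),\dots,h_k(z))$ for each of the $m$ items $z$. Its edges are independent, uniformly random
$k$-tuples of vertices. We identify items with their edges; different items count as different edges
even if their tuples agree.

\paragraph{Notation}
For a set $F$ of edges, $V(F)$ denotes the set of vertices that occur in them. We fix $k,\eps,m$ and
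$c$ as in Theorem~\ref{thm:insertion} and write
\[
d=k-1\ge 2,\qquad a=k+\log d-\eps/2 .
\]
The value of $c$ enters the proof only through the identity
\begin{equation}\label{eq:c}
c\log d-\frac ad=\frac{\eps}{2d}>0 .
\end{equation}

\subsection{Two Expansion Properties}

The first property says that large sets of edges satisfy Hall's condition with a linear surplus.

\medskip\noindent
{\bf Property $\PL$}: Every set $F$ of at least $\alpha n$ edges satisfies
\[
|V(F)|\ge|F|+\delta n .
\]

\begin{proposition}\label{prop:large}
For every $0<\alpha<1$ there is a $\delta=\delta(\alpha,k,\eps)>0$ such that $H$ has
Property~$\PL$ with high probability.
\end{proposition}

The second says that small sets expand by a factor close to $d$.

\medskip\noindent
{\bf Property $\PS$}: Every set $F$ of $s$ edges, where $1\le s<n/d$, satisfies
\[
|V(F)|\ge\Big(d-\frac au\Big)s,\qquad\text{where } u=\log\frac{n}{ds}.
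\]

\begin{proposition}\label{prop:small}
With high probability $H$ has Property~$\PS$.
\end{proposition}

The proofs are given in Sections~\ref{sec:large} and~\ref{sec:small}.

\subsection{A Potential Function}

We now merge the two properties into one inequality. Given $\delta>0$, define
\[
\Psi(x)=x\cdot d^{\,x/(\delta n)}\cdot\Big(\log\frac{en}{x}\Big)^{-c},\qquad 1\le x\le n .
\]
All three factors are positive and increasing in $x$. The second turns the surplus $\delta n$ in
Property~$\PL$ into a factor $d$, and the third makes up for the loss $a/u$ in Property~$\PS$. Note
that $\Psi(x)/x\le d^{1/\delta}$ and
\[
\Psi'(x)=\frac{\Psi(x)}{x}\Big(1+\frac{x\log d}{\delta n}+\frac{c}{\log(en/x)}\Big).
\]
Hence, with $K=d^{1/\delta}(1+\delta^{-1}\log d+c)$, which does not depend on $n$,
\begin{equation}\label{eq:psi}
0<\Psi'(x)\le K,\qquad \Psi(x)\le Kn,\qquad \Psi(1)\ge(\log(en))^{-c}.
\end{equation}

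\begin{lemma}\label{lem:potential}
There is an $\alpha=\alpha(k,\eps)\in(0,1/d)$ such that the following holds for every $\delta>0$. If
$H$ has Properties $\PL$ and $\PS$, then
\begin{equation}\label{eq:expand}
\Psi(|V(F)|)\ge d\,\Psi(|F|)\qquad\text{for every nonempty set $F$ of edges.}
\end{equation}
\end{lemma}

\begin{proof}
For large real $u$ put
\[
g(u)=d-\frac au,\qquad
R(u)=\frac{g(u)}{d}\Big(1-\frac{\log g(u)}{u+1+\log d}\Big)^{-c}.
\]
As $u\to\infty$ we have $\log g(u)=\log d+O(1/u)$, and so by~\eqref{eq:c}
\[
R(u)=\Big(1-\frac{a}{du}\Big)\Big(1+\frac{c\log d}{u}+O(u^{-2})\Big)
=1+\frac{\eps}{2du}+O(u^{-2}).
\]
Thus there is a $u_0=u_0(k,\eps)>0$ such that $g(u)\ge1$ and $R(u)\ge1$ for all $u\ge u_0$. Set
$\alpha=e^{-u_0}/d$, and let $F$ be a set of $s\ge1$ edges.

If $s\ge\alpha n$, then $|V(F)|\ge s+\delta n$. In passing from $s$ to $|V(F)|$, the second factor
of $\Psi$ is multiplied by at least $d$ and the other two do not decrease. This
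gives~\eqref{eq:expand}.

If $s<\alpha n$, then $u=\log(n/(ds))>u_0$, and Property~$\PS$ gives $|V(F)|\ge g(u)s\ge s$. Since
the second factor of $\Psi$ is increasing and $\log(en/s)=u+1+\log d$, we obtain
\[
\frac{\Psi(|V(F)|)}{\Psi(s)}\ge\frac{\Psi(g(u)s)}{\Psi(s)}
\ge g(u)\Big(\frac{\log(en/s)-\log g(u)}{\log(en/s)}\Big)^{-c}=d\,R(u)\ge d. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:insertion}: Reaching a Free Vertex}

Take $\alpha$ from Lemma~\ref{lem:potential} and then $\delta$ from Proposition~\ref{prop:large}.
This determines $\Psi$ and the constant $K=K(k,\eps)$. By Propositions~\ref{prop:large}
and~\ref{prop:small}, with high probability $H$ satisfies~\eqref{eq:expand}. Fix such an $H$, so
that from now on probabilities refer only to the choices of the algorithm. Put
\[
T=\lceil 2\log_2 n\rceil,\qquad p=\frac{1}{4K(\log(en))^{c}} .
\]

\begin{lemma}\label{lem:phase}
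Let $n$ be sufficiently large. Condition on any history of the algorithm up to and including the
choice of the target in some step. Then with probability at least $p$ the current insertion ends in
this step or in one of the next $T$ steps.
\end{lemma}

\begin{proof}
Let $q$ be the probability in question and let $v$ be the target. We may assume that $v$ is
occupied. Take a snapshot of the table before the waiting item is written to $v$; the words
\emph{free} and \emph{occupied} will refer to this snapshot. Define a directed graph on the vertices
as follows: if $w$ holds the item $z$ with index $j$, draw an arc from $w$ to $h_i(z)$ for every
$i\ne j$. No arcs leave a free vertex. Let $\dist(w)$ be the directed distance from $v$ to $w$.
Among the vertices with $\dist(w)\le t$, let $s_t$ be the number of occupied ones and $f_t$ the
number of free ones. Then $s_0=1$ and $1\le s_t\le s_t+f_t\le n$.

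Let $w$ be a free vertex with $\dist(w)=r\le T$, and let $v=w_0,w_1,\dots,w_r=w$ be a shortest path.
Suppose that the targets, starting with the present one, have been $w_0,\dots,w_i$, where $i<r$.
These vertices are distinct, so the item evicted from $w_i$ and its index are those of the snapshot.
The next target is therefore $w_{i+1}$ with probability at least $1/d$. It follows that with
probability at least $d^{-r}$ the insertion ends at $w$ after $r$ further steps. For different $w$
these events are disjoint. As $\sum_{t\ge r}d^{-t}\le2d^{-r}$, we get
\begin{equation}\label{eq:q}
q\ \ge\sum_{\substack{w\text{ free}\\ \dist(w)\le T}}d^{-\dist(w)}
\ \ge\ \frac12\sum_{t=1}^{T}f_t\,d^{-t}.
\end{equation}

Now let $F_t$ be the set of the $s_t$ items stored within distance $t$ of $v$. Every vertex of
$V(F_t)$ is within distance $t+1$ of $v$, so $|V(F_t)|\le s_{t+1}+f_{t+1}$. By~\eqref{eq:expand}
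and~\eqref{eq:psi},
\[
d\,\Psi(s_t)\le\Psi(s_{t+1}+f_{t+1})\le\Psi(s_{t+1})+Kf_{t+1}.
\]
Divide by $d^{t+1}$ and sum over $0\le t<T$. The sum telescopes, and
using~\eqref{eq:psi},~\eqref{eq:q} and $d^T\ge n^2$ we find that
\[
(\log(en))^{-c}\le\Psi(s_0)\le d^{-T}\Psi(s_T)+K\sum_{t=1}^{T}f_t\,d^{-t}\le\frac Kn+2Kq .
\]
Hence $q\ge2p-1/(2n)$, which is at least $p$ for large $n$.
\end{proof}

To finish the proof of Theorem~\ref{thm:insertion}, cut each insertion into \emph{phases} of $T+1$
consecutive steps. By Lemma~\ref{lem:phase}, a phase that has begun completes the insertion with
probability at least $p$, whatever happened before. Let $N=\lceil 2p^{-1}\log n\rceil$. The
probability that the insertion of a given item begins and is not completed within $N$ phases is at
most $(1-p)^N\le n^{-2}$. There are $m\le n$ items, so with probability at least $1-1/n$ this
happens for none of them. In that case all items are inserted, each within
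$N(T+1)=O(\log^{2+c}n)$ steps. \qed

\paragraph{Remark}
As in~\cite{FPS}, nothing was assumed about how the earlier items are arranged in the table. Once
$H$ satisfies~\eqref{eq:expand}, the expected number of steps of an insertion is at most
$(T+1)/p=O(\log^{1+c}n)$, from any valid assignment of the earlier items.

\section{Proof of Proposition~\ref{prop:large}: Sprinkling}\label{sec:large}

Set $\delta=\eps c_k^*\alpha^k/4$ and $m'=\lfloor(1-\eps/2)c_k^*n\rfloor$. Obtain $H'$ from $H$ by
adding $m'-m$ independent, uniformly random edges. Then $H'$ is the hypergraph of $m'$ items, and by
Theorem~\ref{thm:threshold} it has a valid assignment with high probability.

Condition on any outcome of $H$ that does not have Property~$\PL$. Fix a set $F$ of its edges with
$|F|\ge\alpha n$ and $|V(F)|<|F|+\delta n$, and a set $U\supseteq V(F)$ of exactly
$\max\{|F|,|V(F)|\}$ vertices. Then
\[
\alpha n\le|U|<|F|+\delta n .
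\]
Each new edge lies entirely in $U$ with probability $(|U|/n)^k\ge\alpha^k$. The number $X$ of new
edges that do so is binomial, with variance at most $n$ and mean at least
$(m'-m)\alpha^k\ge2\delta n-1$. By Chebyshev's inequality, for large $n$ we have
$\prob(X<\delta n)\le n/(\delta n-1)^2\le1/2$. If $X\ge\delta n$, then $U$ contains at least
$|F|+\delta n>|U|$ edges of $H'$, so $H'$ has no valid assignment. Therefore
\[
\prob(H\text{ does not have Property }\PL)\le2\,\prob(H'\text{ has no valid assignment})=o(1),
\]
as claimed. \qed

\section{Proof of Proposition~\ref{prop:small}: a First Moment Bound}\label{sec:small}

The calculation follows~\cite[Lemma~8]{FMM} and~\cite[Proposition~2.4]{FPS}. For $1\le s<n/d$ let
$P_s$ be the probability that some set of $s$ edges violates the inequality in Property~$\PS$. Put
\[
u=\log\frac n{ds}>0,\qquad y=\lfloor as/u\rfloor+1,\qquad t=ds-y<n .
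\]
A violating set spans at most $t$ vertices. If $t<1$, then $P_s=0$. Otherwise we take a union bound
over the $s$ edges and a set of $t$ vertices containing them. Since $ks=t+s+y$,
\[
P_s\le\binom ms\binom nt\Big(\frac tn\Big)^{ks}
\le\Big(\frac{em}{s}\Big)^s\Big(\frac{en}{t}\Big)^t\Big(\frac tn\Big)^{ks}
=\Big(\frac mn\Big)^s e^{s+t}\Big(\frac ts\Big)^s\Big(\frac tn\Big)^y .
\]
Using $m/n\le1-\eps\le e^{-\eps}$ and $t\le ds$, we arrive at
\[
P_s\le\big(e^{-\eps}e^kd\big)^s e^{-uy}=e^{-\eps s/2}\,e^{as-uy}.
\]
As $uy>as$, we have $P_s\le e^{-\eps s/2}$ for all $n$, and this bound is summable over $s$. As
$y\ge1$, we also have $P_s\le e^{as}ds/n$, which tends to $0$ for every fixed $s$. By dominated
convergence, $\sum_sP_s=o(1)$. \qed

\end{document}
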